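# Exact Relations and Sharp Bounds for the Entropy Production of an Underdamped Brownian Particle in a Spatially Varying Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady entropy production rate $\sigma$ of an underdamped Brownian particle in a periodic temperature profile, at arbitrary mass, friction and temperature ratio. The profile may have jumps. Without external forces, $\sigma$ is fixed exactly by the diffusion coefficient and is strictly positive for every nonuniform profile. We obtain an explicit lower bound and a sharp upper bound, and we show that the relative distance to the upper bound is of exact order $m^{-1/2}$ at large mass $m$. Under a constant load, the rate strictly exceeds its overdamped value at every mass. The excess is bounded independently of the load, and we find its large-load limit with an explicit error. For an arbitrary ratchet potential and friction profile, a sum rule gives $\sigma$ from the stationary position density. These results correct and extend a recent study according to which the rate vanishes at zero force.

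## I. Introduction

Irreversibility in small systems is measured by the entropy production rate, which stochastic thermodynamics relates to the heat exchanged with the surroundings [1–4]. A Brownian particle in a nonuniform temperature is a basic example, because it carries kinetic energy from hot to cold regions. This heat leak was identified in Refs. [5,6] and simulated in Ref. [7], and finite-friction steady states were simulated in Ref. [8]. Celani *et al.* [9] found that, as $m\to0$ in a smooth one-dimensional profile, the rate exceeds the overdamped prediction by $\langle T'^2/T\rangle/2\gamma$. Birrell [10] made this limit rigorous, and it has recently been applied to travelling thermal waves [11]. Less is known at finite mass. The entropic and Jensen bounds [12–14] give $\sigma\ge\gamma\langle v\rangle^2/\langle T\rangle$, which is empty when there is no drift. Dechant [15] obtained upper bounds for overdamped motion in temperature gradients and noted that they do not extend directly to the underdamped case.

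Can the rate vanish while the temperature is nonuniform? Taye [16] argued that it does so at zero force, with irreversibility surviving only in finite time-integrated quantities. Under a load $f$ he obtained the local rate $f^2/\gamma T(x)$. His calculation drops the streaming term $\partial_x(vP)$ of the Fokker–Planck equation. We keep this term and make no expansion in mass, load or temperature difference.

Let $T_c\le T(x)\le T_h$ be any nonconstant periodic profile, with $T_c>0$. Write $\beta=1/T$, and let an overbar denote a spatial mean. Without forces we prove that

$$
0<\sigma=\frac{\gamma}{m}\left(\frac{D}{D_0}-1\right)<\frac{\gamma}{m}X_\infty,\qquad X_\infty=\bar T\bar\beta-1. \tag{1}
$$

Here $D$ is the diffusion coefficient and $D_0=1/\gamma\bar\beta$ is its overdamped value. The constant $X_\infty$ cannot be lowered. For every constant load we prove that

$$
\frac{f^2\bar\beta}{\gamma}<\sigma\le\frac{f^2\bar\beta}{\gamma}+\frac{\gamma}{m}\,\frac{(T_h-T_c)^2}{2T_hT_c}. \tag{2}
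$$

The spatial mean of the rate in Ref. [16] is therefore never attained. It is the infimum of $\sigma$ over all masses.

The paper is arranged as follows. Section II sets up the model. Section III treats the force-free particle, and Sec. IV its weak-friction limit. Section V treats a constant load. Sections VI and VII add a ratchet potential and position-dependent friction, and Sec. VIII concludes.

## II. Derivation of the entropy production rate and the moment relations

The particle moves on a ring of length $L$ according to

$$
m\dot v=-\gamma v+F(x)+\sqrt{2\gamma T(x)}\,\xi(t),\qquad F=f-U_s'(x). \tag{3}
$$

Here $k_B=1$, $\xi$ is unit white noise, $U_s$ is periodic and $F$ is bounded. We measure position in units of $L$ and set

$$
u=\sqrt m\,v,\qquad \varepsilon=\frac{\sqrt m}{\gamma L},\qquad \mathcal F=\frac{\sqrt m\,F}{\gamma},\qquad V=\frac{\sqrt m\,f}{\gamma},\qquad \kappa=\frac{T_h}{T_c}.
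$$

Brackets denote steady-state averages. A single integral without a differential runs over $x\in[0,1)$, and a double integral runs over $x$ and $u$. The steady density obeys

$$
\varepsilon u\,\partial_xP+\mathcal F\,\partial_uP=\partial_uj,\qquad j=uP+T\partial_uP. \tag{4}
$$

At position $x$ and velocity $v$, the particle gives heat to the bath at mean rate $(\gamma/m)(mv^2-T)$ [1,4]. In the steady state, entropy production equals entropy extraction, so

$$
\sigma=\frac\gamma m\Sigma,\qquad \Sigma=\int\beta M_2-1,\qquad M_n(x)=\int u^nP\,du. \tag{5}
$$

*Moment relations.—* Equation (4) gives the standard hierarchy [11,17]

$$
\varepsilon M_{n+1}'=n\mathcal FM_{n-1}-nM_n+n(n-1)TM_{n-2}. \tag{6}
$$

Write $\rho=M_0$. The cases $n=0,1,2$ show that $M_1$ is a constant $J$ and that

$$
\varepsilon M_2'=\mathcal F\rho-J,\qquad J=\langle\mathcal F\rangle,\qquad \overline{M_2}=\langle T\rangle+VJ. \tag{7}
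$$

*Entropy balance.—* Let $I(x)=\int(\partial_uP)^2P^{-1}du$. The only nonlinear consequence of Eq. (4) that we need is

$$
\int TI\le1. \tag{8}
$$

Suppose first that $T$ and $F$ are smooth. The generator $\mathcal L$, with time in units of $m/\gamma$, satisfies $\mathcal Lu^{2n}\le C_n-u^{2n}$. A steady state therefore exists and has finite moments, and its density is smooth by Hörmander's theorem [18].

Take smooth cutoffs $\chi$, compactly supported in $(0,\infty)$ and increasing to one. Define $\Psi$ by $\Psi''(s)=\chi(s)/s$ and $\Psi(0)=\Psi'(0)=0$. Then $0\le\Psi(P)\le CP$, so we may multiply Eq. (4) by $\Psi'(P)$ and integrate by parts:

$$
\iint T\chi(P)\frac{(\partial_uP)^2}{P}=\iint\left[P\Psi'(P)-\Psi(P)\right]=\iint\int_0^P\chi(s)\,ds.
$$

Monotone convergence gives Eq. (8), with equality.

Expanding the square now gives $\iint j^2/TP\le\Sigma$. Hence, for any function $g(x,u)$,

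$$
\Big(\iint gj\Big)^2\le\Sigma\,\langle Tg^2\rangle. \tag{9}
$$

Since $\rho=-\int(u-J/\rho)\,\partial_uP\,du$, we also have the Cramér–Rao inequality $\rho^2\le NI$, where $N=M_2-J^2/\rho$. Thus

$$
\int\frac{T\rho^2}{N}\le1. \tag{10}
$$

*Profiles with jumps.—* For nonsmooth $T$ or $F$, a steady state means any weak limit of steady states for smoothed coefficients that obey the same bounds and converge almost everywhere.

Such limits exist. The moment bounds are uniform, and Eq. (7) bounds $M_2$ uniformly in $x$. Therefore $\rho\le CI^{1/2}$ and $P\le\frac12(\rho I)^{1/2}\le CI^{3/4}$. By Eq. (8), the densities are locally bounded in $L^{4/3}$, so a subsequence converges weakly in $L^1$ with all polynomial weights.

Equations (4)–(7) pass to the limit in weak form. So does Eq. (8), because it is equivalent to the linear inequalities $\langle T(-2\partial_ug-g^2)\rangle\le1$ for all test functions $g$. Every result below holds for every such limit.

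## III. Entropy production without external force for different thermal arrangements

*Relation to diffusion.—* For a constant force, Eq. (3) shows that the unwrapped position plus $(mv-ft)/\gamma$ is a martingale. Its mean quadratic variation is $2\langle T\rangle t/\gamma$, so

$$
D=\langle T\rangle/\gamma. \tag{11}
$$

Now set $F=0$. By Eq. (7), $J=0$ and $M_2$ equals the constant $\Pi=\langle T\rangle=\gamma D$. Equation (5) becomes

$$
\Sigma=\bar\beta\,\Pi-1, \tag{12}
$$

which is the equality in Eq. (1). In particular $\Pi\ge1/\bar\beta$. Integrating Eq. (6) for $n=4$ and $n=6$ gives

$$
\langle u^4\rangle=3\bar T\Pi,\qquad \langle u^6\rangle=5\langle Tu^4\rangle\le15T_h\bar T\Pi. \tag{13}
$$

The velocity kurtosis is thus $3\bar T/\Pi$, and it also determines $\sigma$.

*Lower bound.—* We have

$$
\int u^2j\,du=M_3,\qquad \int u^3j\,du=M_4-3T\Pi,\qquad \varepsilon M_4'=-3M_3.
$$

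For any smooth periodic $\phi$, these combine into

$$
3\varepsilon\Pi\int\phi'T=\iint\left(3\phi u^2-\varepsilon\phi'u^3\right)j.
$$

Let $T_n=\int Te^{-2\pi inx}$ with $n\ge1$. Take $\phi=\sin(2\pi nx+\alpha)$, with $\alpha$ chosen so that $\int\phi'T=2\pi n|T_n|$. The square of the bracket is at most $9u^4+(2\pi n\varepsilon)^2u^6$. Equations (9) and (13), together with $\Pi\ge1/\bar\beta$, then give

$$
\sigma\ge\frac\gamma m\,\frac{3|T_n|^2}{\bar T\bar\beta\,T_h^2}\,\frac{q_n^2}{9+5q_n^2},\qquad q_n=\frac{2\pi n\sqrt{mT_h}}{\gamma L}. \tag{14}
$$

A nonconstant profile has some $T_n\ne0$, so $\sigma>0$. This bound remains positive as $m\to0$.

*Upper bounds.—* Put $r=\partial_uP+uP/\bar T$. Expanding the square and using Eq. (8),

$$
\iint\frac{Tr^2}{P}\le1-\frac{2\Pi}{\bar T}+\frac{\Pi}{\bar T}=1-\frac\Pi{\bar T}\equiv\Delta. \tag{15}
$$

Thus $\Delta\ge0$, and Eq. (12) gives

$$
X_\infty-\Sigma=\bar T\bar\beta\,\Delta\ge0. \tag{16}
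$$

If $\Delta=0$, then $P$ is $\rho(x)$ times a Maxwellian at temperature $\bar T$. Constancy of $M_2$ forces $\rho=1$. Since $M_3=0$, the relation $\varepsilon M_3'=2(T\rho-\Pi)$ then forces $T$ to be constant. This completes the proof of Eq. (1). Equivalently, $\gamma D$ lies strictly between the harmonic and arithmetic means of $T$.

For a Lipschitz profile, the same relation for $M_3'$ gives $\Sigma=\frac\varepsilon2\iint\beta'u^2j$. Equations (9) and (13), with $\Pi\le\bar T$, yield a bound that is independent of the mass. In the original length units it reads

$$
\sigma\le\frac{3\bar T^2}{4\gamma}\,\sup_x\frac{(dT/dx)^2}{T^3}. \tag{17}
$$

For a fixed Lipschitz profile, Eqs. (1), (14) and (17) determine $\sigma$ at all $m$ and $\gamma$ up to constant factors. It is of order $\gamma\bar T/(\gamma^2L^2+m\bar T)$.

*Three thermal arrangements.—* The table lists the constants for the profiles of Ref. [16], extended periodically. We write $s=1-1/\kappa$.

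| Profile | $X_\infty$ | $\lvert T_1\rvert/(T_h-T_c)$ |
|---|---|---|
| Two equal steps | $(\kappa-1)^2/4\kappa$ | $1/\pi$ |
| Linear | $\dfrac{(\kappa+1)\ln\kappa}{2(\kappa-1)}-1$ | $1/2\pi$ |
| Quadratic | $\left(1-\dfrac s3\right)\dfrac{\operatorname{artanh}\sqrt s}{\sqrt s}-1$ | $\sqrt{1+\pi^{-2}}/2\pi$ |

In each case the entropy produced in a time $t$ is $\sigma t$ and grows without bound.

## IV. Approach to the upper bound at weak friction

Let $\lambda=\sqrt{m\bar T}/\gamma L$. We show that, for $\lambda\ge8$,

$$
\frac c\lambda\le X_\infty-\frac{m\sigma}\gamma\le\frac C\lambda. \tag{18}
$$

Here $C$ depends only on $\kappa$, and $c>0$ depends only on the profile. Hence $X_\infty$ is the best constant in Eq. (1) for every profile. We separate slow from fast particles, as in velocity averaging [19], and use Stein's equation [20].

By Eq. (16), it suffices to estimate $\Delta$. Choose units with $\bar T=1$ and write $\tau=T-1$. Then $\langle\tau\rangle=-\Delta$ and $j=Tr-\tau uP$. Testing Eq. (4) against $\psi(x)h(u)$ gives

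$$
\lambda\langle\psi'uh\rangle=\iint\psi Th'r-\langle\psi\tau uh'\rangle. \tag{19}
$$

By Eq. (8), the velocity marginal is at most $\frac12\iint|\partial_uP|\le1/(2\sqrt{T_c})$. Equation (15) therefore implies, for bounded $b(x)$,

$$
\Big|\iint b(x)g(u)\,r\Big|\le C\sqrt\Delta\,\sup|b|\,\min\{\sup|g|,\|g\|_{L^2}\}. \tag{20}
$$

For a function $a(u)$ with standard Gaussian mean $a_G$, define

$$
\zeta_a(u)=e^{u^2/2}\int_u^\infty[a(y)-a_G]\,e^{-y^2/2}dy.
$$

It solves $u\zeta_a-\zeta_a'=a-a_G$. Consequently

$$
\int aP\,du=a_G\rho+\int\zeta_ar\,du,\qquad \sup|\zeta_a|\le C\min\{\sup|a|,\|a\|_{L^1}\}. \tag{21}
$$

Below we set $\eta=\lambda^{-1/3}\le1/2$.

*Upper estimate.—* Take $\psi'=\tau$, with $\psi(0)=0$. Let $\omega(u)=\eta\,w(u/\eta)$, where $w$ is smooth, odd, compactly supported and equal to its argument near zero. Set $h=\omega+(1-\omega')/u$. This function is smooth and odd, and scaling gives

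$$
\|\omega\|_{L^2}\le C\eta^{3/2},\qquad \|h'\|_{L^2}\le C\eta^{-3/2},\qquad \sup|uh'|\le C/\eta.
$$

Since $uh-1=u\omega-\omega'$, we have $\langle\tau uh\rangle=-\Delta+\iint\tau\omega r$. The function $uh'$ is odd, so its Gaussian mean vanishes. Equations (19)–(21) give

$$
\Delta\le C\sqrt\Delta\left[\eta^{3/2}+\lambda^{-1}\left(\eta^{-3/2}+\eta^{-1}\right)\right].
$$

Hence $\Delta\le C/\lambda$.

*Lower estimate.—* Now choose a Fourier mode $\psi$ with $\int\psi\tau>0$. Let $h(u)=w(u/\eta)$, where $w\ge0$ is a nonzero smooth even function supported in $[-1,1]$. We estimate the three terms of Eq. (19).

The function $uh$ is odd, so $\zeta_{uh}$ is supported in $[-\eta,\eta]$. There it is $O(\eta^2)$ by Eq. (21). The left side of Eq. (19) is therefore $O(\lambda\eta^{5/2}\sqrt\Delta)$. The first term on the right is $O(\eta^{-1/2}\sqrt\Delta)$ by Eq. (20).

For the last term, put $a=uh'$. Then $\|a\|_{L^1}\le C\eta$, and $a_G=-[(1-u^2)h]_G\le-c\eta$. The identity $\int ur\,du=\Pi-\rho$ and Eq. (15) give $\int|\rho-\Pi|\le C\sqrt\Delta$. Equation (21) now yields

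$$
\langle\psi\tau uh'\rangle=a_G\,\Pi\int\psi\tau+O(\eta\sqrt\Delta).
$$

Since $\Pi\ge T_c$, we obtain

$$
c\eta\le C\sqrt\Delta\left(\lambda\eta^{5/2}+\eta^{-1/2}+\eta\right).
$$

Hence $\Delta\ge c/\lambda$, which proves Eq. (18).

## V. Entropy production in the presence of a constant load

Let $F=f\ne0$, so that $J=V$ and $\langle v\rangle=f/\gamma$. The overdamped rate is the probability current $f/\gamma L$ times the entropy $fL\bar\beta$ released per turn. We define the excess $X$ over this rate by

$$
\sigma=\frac{f^2\bar\beta}\gamma+\frac\gamma mX.
$$

With $p=M_2-V^2$, Eqs. (5) and (7) give

$$
X=\int\beta p-1,\qquad \bar p=\langle T\rangle,\qquad \varepsilon p'=V(\rho-1). \tag{22}
$$

Because $M_1=V\ne0$, both $\rho$ and $N$ are positive almost everywhere. The key identity is

$$
\rho N=\rho p+V^2(\rho-1)=\rho p+\varepsilon Vp'. \tag{23}
$$

It first shows that $p>0$. Put $E(x)=\exp\left[\int_0^x\rho\,dy/\varepsilon V\right]$, so that $(pE)'=E\rho N/\varepsilon V$. Integrating over one period shows that $p(x)E(x)\,(e^{1/\varepsilon V}-1)$ has the sign of $V$. Thus $p(x)>0$ for every $x$.

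*Sign of the excess.—* Consider the three positive functions

$$
a_1=\frac p{T\rho},\qquad a_2=\frac{T\rho}N,\qquad a_3=\frac Np,\qquad a_1a_2a_3=1.
$$

Equations (22), (10) and (23) give, respectively,

$$
\langle a_1\rangle=1+X,\qquad \langle a_2\rangle\le1,\qquad \langle a_3\rangle=1+\varepsilon V\int\frac{p'}p=1.
$$

With $\ell(a)=a-1-\ln a\ge0$, it follows that

$$
X\ge\langle a_1+a_2+a_3-3\rangle=\sum_{i=1}^3\langle\ell(a_i)\rangle\ge0. \tag{24}
$$

If $X=0$, all three $a_i$ equal one. Equation (23) then gives $\rho=1$ and a constant $p$, and $a_1=1$ gives $T=p$. This proves the strict lower bound in Eq. (2).

This bound improves on the Jensen bound $f^2/\gamma\langle T\rangle$. Indeed, Eq. (22) gives $\langle p\rangle=\bar p=\langle T\rangle$, and concavity of the logarithm yields

$$
\ln(\bar\beta\langle T\rangle)=\ln\langle\beta/\rho\rangle+\ln\langle p\rangle\ge\langle\ln a_1\rangle=-\langle\ln a_2\rangle-\langle\ln a_3\rangle\ge0.
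$$

By Eq. (11), this also shows that $D\ge D_0$ at every load.

*An upper bound independent of the load.—* Let

$$
\varphi=1-\frac{2T}{T_h+T_c},\qquad |\varphi|\le\delta=\frac{T_h-T_c}{T_h+T_c}.
$$

Equation (22) gives $\langle T(a_1-1)\rangle=0$, so $X=\langle\varphi(a_1-1)\rangle$. Put $y=\sqrt{a_1}$. Since $a_2+a_3\ge2/y$, Eq. (24) gives $X\ge\langle(y-1)^2(y+2)/y\rangle$. The Cauchy–Schwarz inequality then yields

$$
X^2\le\delta^2X\left\langle\frac{y(y+1)^2}{y+2}\right\rangle=\delta^2X\left\langle y^2+\frac y{y+2}\right\rangle\le\delta^2X(2+X).
$$

Therefore $X\le2\delta^2/(1-\delta^2)=(T_h-T_c)^2/2T_hT_c$. Together with Sec. III, which covers $f=0$, this proves Eq. (2). Letting $m\to\infty$ shows that $f^2\bar\beta/\gamma$ is the infimum of $\sigma$ over all masses.

*Size of the excess.—* Define

$$
R=\frac{T_h}{V^2}+\frac1{4\varepsilon|V|}=\frac{\gamma^2}m\left(\frac{T_h}{f^2}+\frac L{4|f|}\right),\qquad A=\frac1{T_h}\min_c\overline{|T-c|}\le\frac12.
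$$

We show that

$$
|X-X_\infty|\le(\kappa-1)R,\qquad X\ge\frac{A^2}{16(1+R)^2}. \tag{25}
$$

Both estimates use the quantity

$$
Y=\langle p\,|a_3-1|\rangle=V^2\int|\rho-1|=\varepsilon|V|\int|p'|.
$$

Periodicity gives $\operatorname{osc}p\equiv\max p-\min p\le Y/2\varepsilon|V|$.

For the first estimate, note that $\langle N\rangle=\langle p\rangle=\langle T\rangle$, so $Y\le2T_h$. Write

$$
X-X_\infty=\bar\beta\int T(\rho-1)+\int(\beta-\bar\beta)p.
$$

The first term is bounded in modulus by $(\kappa-1)Y/2V^2$. The second is a covariance, so it is bounded by $\frac14\operatorname{osc}\beta\,\operatorname{osc}p$. Their sum is at most $(\kappa-1)R$.

The second estimate is immediate if $X>1$. It also holds if $2X>\varepsilon^2V^2$, because $\varepsilon^2V^2\ge1/16R^2$ and $A\le1/2$. Assume that neither is the case.

Both $\rho$ and $\rho a_3$ are probability densities, with relative entropy $\langle\ell(a_3)\rangle\le X$. Pinsker's inequality gives $Y\le\sqrt{2X}\max p$. Hence $\max p\le T_h+\frac12\max p$, and so $Y\le3T_h\sqrt X$. Next, $\ell(a)\ge(1-a)^2/2$ for $a\le1$, which gives

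$$
\langle|a_1-1|\rangle=X+2\langle(1-a_1)_+\rangle\le X+2\sqrt{2X}\le4\sqrt X.
$$

Take $c$ to be the midpoint of the range of $p$, and decompose

$$
T-c=T(1-\rho)+T\rho(1-a_1)+(p-c).
$$

Integrating the absolute values gives $A\le3R\sqrt X+4\sqrt X$, which completes the proof of Eq. (25).

The first estimate shows that, at any fixed mass,

$$
\sigma=\frac{f^2\bar\beta}\gamma+\frac\gamma m(\bar T\bar\beta-1)+O(1/|f|)\qquad(|f|\to\infty). \tag{26}
$$

Strong driving therefore produces the same kinetic contribution as weak friction.

## VI. Ratchet potential coupled with an arbitrary thermal arrangement

*Sum rule.—* We now allow any bounded periodic force. Let $B$ be the periodic function with $B'=\beta-\bar\beta$ and $\bar B=0$. Equation (7) gives

$$
\int\beta M_2=\bar\beta\,\overline{M_2}-\int BM_2'=\bar\beta\left(\langle T\rangle+V\langle\mathcal F\rangle\right)-\varepsilon^{-1}\langle B\mathcal F\rangle.
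$$

In the original units, with $dB/dx=\beta-\bar\beta$, this becomes

$$
\sigma=\frac{\bar\beta f\langle F\rangle}\gamma+\frac\gamma m\left\langle\bar\beta T-BF-1\right\rangle. \tag{27}
$$

Only functions of position are averaged. When the model parameters are known, the stationary position density thus gives the entire rate, including the kinetic contribution. The prefactor $1/m$ means that the density must be known more accurately as the mass decreases. For uniform temperature, Eq. (27) reduces to $f\langle v\rangle/T$.

*Upper bound in the engine regime.—* Suppose that $f\langle v\rangle\le0$. This includes an unloaded ratchet and any ratchet that delivers work. For $z=M_2/T\rho$, Eqs. (5), (10) and (7) give

$$
\langle z\rangle=1+\Sigma,\qquad \langle1/z\rangle\le1,\qquad \langle T(z-1)\rangle=VJ\le0.
$$

A Cauchy–Schwarz step of the kind used in Ref. [12] yields

$$
\Sigma\le\langle\varphi(z-1)\rangle\le\delta\left\langle\frac{(z-1)^2}z\right\rangle^{1/2}\langle z\rangle^{1/2}\le\delta\sqrt{\Sigma(1+\Sigma)}.
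$$

For every potential and every profile, we conclude that

$$
\sigma\le\frac\gamma m\,\frac{(T_h-T_c)^2}{4T_hT_c}. \tag{28}
$$

This bound is optimal for each $m$, $\gamma$, $T_c$ and $T_h$. By Eq. (18) and the table, two equal temperature steps with $F=0$ approach it as $L\to0$.

## VII. The role of position-dependent viscous friction

Let $\gamma(x)$ be periodic, bounded and bounded away from zero, as in the model $\gamma\propto e^{-\mathrm{const}\cdot T(x)}$ of Ref. [16]. We work in the original units. Let $J_0$ be the probability current and $\Pi(x)=m\int v^2P\,dv$. The momentum and energy balances are

$$
\Pi'=F\rho-\gamma J_0,\qquad \int_0^L\gamma\Pi\,dx=\langle\gamma T\rangle+mJ_0fL,
$$

and the first of them gives $J_0=\langle F\rangle/\bar\gamma L$. The rate satisfies $m\sigma=\int_0^L\gamma\beta\Pi\,dx-\langle\gamma\rangle$.

Put $b=\overline{\gamma\beta}/\bar\gamma$, and define a periodic $B$ by $B'=\gamma(\beta-b)$ and $\overline{\gamma B}=0$. One integration by parts extends the sum rule to

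$$
\sigma=\frac{bf\langle F\rangle}{\bar\gamma}+\frac1m\left\langle b\gamma T-\gamma-BF\right\rangle. \tag{29}
$$

For $F=0$, introduce the coordinate $\tilde x=\int_0^x\gamma\,dy/\bar\gamma$. The stationary equation becomes that of a particle with constant friction $\bar\gamma$, and its normalized density is $\bar\gamma P/\langle\gamma\rangle$. Hence $\sigma=\langle\gamma\rangle\tilde\Sigma/m$, where $\tilde\Sigma$ belongs to the profile $T(x(\tilde x))$. Equation (1) then gives, for nonconstant $T$,

$$
0<\sigma<\frac{\langle\gamma\rangle}m\left(\frac{\overline{\gamma T}\;\overline{\gamma\beta}}{\bar\gamma^{2}}-1\right). \tag{30}
$$

No friction profile can therefore remove the irreversibility caused by a nonuniform temperature.

## VIII. Summary and conclusion

A force-free underdamped particle in a nonuniform temperature produces entropy at a strictly positive rate, whatever its mass. The rate is given exactly by the enhancement of diffusion over its overdamped value. Its upper bound is sharp and is approached with a relative correction of order $m^{-1/2}$.

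Under a constant load, the rate always exceeds the overdamped value. The excess is bounded uniformly in the load and has an explicit large-load limit. With any potential and friction profile, the stationary position density determines the rate.

These results are one-dimensional, and Eq. (2) assumes a flat potential and constant friction. We do not claim that its constant $1/2$ is optimal, although the two-step profile shows that it cannot be below $1/4$. The explicit lower bound in Eq. (25) weakens as $f\to0$, and Eq. (14) applies at $f=0$. Whether $D$ increases monotonically with the mass is left open.
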